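# COUNTING BY SAMPLING WITH A SUBQUADRATIC NUMBER OF CONDITIONAL SAMPLES

Claude

*Autonomous unpublished manuscript*

The standard reduction from counting to sampling fixes $n$ coordinates one at a time and uses $O(n^2/\varepsilon^2)$ conditional samples for relative error $\varepsilon$. We show that the quadratic cost is not necessary when any set of coordinates may be fixed. For every distribution on $n$ variables over a fixed alphabet, a new estimator finds the probability of a random point, and hence the normalizing constant, from $O\{n^{4/3}\varepsilon^{-2}\log^3(2n/\varepsilon)\}$ conditional samples. No mixing, correlation decay or bound on the marginals is assumed, and no sampler at other temperatures is needed. The gain comes from sharing each sample among neighboring factors of the chain rule. A lower bound of order $n/\varepsilon^2$ and a worked example are included.

**1. Introduction.** The chain-rule estimator [Jerrum, Valiant and Vazirani (1986) and Dyer and Frieze (1991)] is the basic device for turning a sampler into an approximate counter. It writes the probability of a point as a product of $n$ conditional probabilities and estimates each factor from a sample of its own. It applies to every distribution, and it needs only the ability to sample with some coordinates held fixed. Its cost is $O(n^2/\varepsilon^2)$ samples. To our knowledge it has been open whether this ability alone permits $o(n^2)$ samples. We answer the question affirmatively, with exponent $4/3$.

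Sampling with an arbitrary set of coordinates fixed is called subcube conditioning. It has been studied extensively in distribution testing; see Bhattacharyya and Chakraborty (2018), Canonne, Chen, Kamath, Levi and Waingarten (2021) and Adar, Fischer and Levi (2024). Estimation in this model has so far followed the chain rule. Bhattacharyya, Chakraborty, Pote, Sarkar and Sen (2024) estimated the distance from a sampler to a known distribution at a cost quadratic in $n$. Kumar, Meel and Pote (2025) treated two unknown distributions at cubic cost. The closest work is Adar, Fischer and Levi (2025). They estimate individual probabilities with $O(n^2/\varepsilon^2)$ samples and prove this optimal when only initial segments of a given order may be fixed. Their lower bound does not cover general subcubes.

Simulated annealing is cheaper than the chain rule. It typically needs a nearly linear number of samples; see Štefankovič, Vempala and Vigoda (2009), Harris and Kolmogorov (2024) and, for optimal bounds, Guo, Liu, Yang, Yin and Zhang (2026). It requires, however, a sampler for a whole family of reweighted distributions, which a sampler for the conditional distributions does not provide. For example, fixing a variable in a system of hard constraints gives another such system, whereas reweighting its solutions gives a different kind of problem. Our estimator uses conditional distributions only.

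The idea comes from survival analysis. Thomas' estimator for nested case-control data uses the controls drawn at a failure time for that factor of the partial likelihood alone. Chen (2004) improved on it by letting the controls serve all nearby failure times. The chain-rule estimator is wasteful in the same way, and we apply the same remedy. Chen needed the covariate distribution to vary smoothly in time. Here a random order of the coordinates supplies the corresponding property for every distribution.

Section 2 fixes notation and reviews the chain-rule estimator. The new estimator, its accuracy and the lower bounds are in Section 3. Section 4 works through an example, Section 5 says what remains open, and the Appendix contains the proofs.

**2. The chain-rule estimator.** Let $\mu$ be an unknown distribution on $\mathcal A^n$, where the alphabet $\mathcal A$ has fixed size $q\ge2$. A *query* names a set $S\subset\{1,\dots,n\}$ and values $x_S$ of positive probability. Its *answer* is a fresh sample from $\mu(\cdot\mid x_S)$. We are given a point $X\sim\mu$ and wish to estimate
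$$F(X)=\log\{1/\mu(X)\}.$$
If $\mu=f/Z$ with $f$ computable, then $\log Z=\log f(X)+F(X)$. In particular, if $\mu$ is uniform on a set, then $F(X)$ is the logarithm of its size.

For an order $\sigma=(\sigma_1,\dots,\sigma_n)$ of the coordinates and $0\le k<n$, let $S_k=\{\sigma_1,\dots,\sigma_k\}$ and let $U_k$ be its complement. A query *at level* $k$ is the query $X_{S_k}$. For $i\in U_k$ and $c\in\mathcal A$, let $p_k(i,c)$ be the probability that coordinate $i$ equals $c$ under $\mu(\cdot\mid X_{S_k})$. Put
$$p_k(i)=p_k(i,X_i),\qquad \ell_k(i)=\log\frac1{p_k(i)}=\sum_{t\ge1}\frac{\{1-p_k(i)\}^t}{t}.$$
For every order,
$$F(X)=\sum_{k=0}^{n-1}\ell_k(\sigma_{k+1}).\tag{2.1}$$

Suppose that level $k$ is queried until an answer agrees with $X$ at $\sigma_{k+1}$, and that this takes $\tau$ queries. Then $\sum_{1\le t<\tau}1/t$ has mean $\ell_k(\sigma_{k+1})$ and variance at most $\pi^2/6$ [Montgomery-Smith and Schürmann (2014) and van Opheusden, Acerbi and Ma (2020)]. Moreover,
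$$E\{1/p_k(i)\}\le q,\tag{2.2}$$
because each possible symbol contributes 1 to this mean. One pass through (2.1) thus has expected cost $O(n)$ and variance $O(n)$. Averaging $O(n/\varepsilon^2)$ passes gives accuracy $\varepsilon$ with $O(n^2/\varepsilon^2)$ queries.

**3. A pooled estimator and its accuracy.** Each answer above is read at one coordinate and used for one term of (2.1). Yet it carries information on $\ell_k(i)$ for all $i\in U_k$. In a random order, these quantities change little on average from one level to the next, so the answer is informative about neighboring terms as well.

From now on, $\sigma$ is uniformly random and independent of $X$. Write $\operatorname{av}_k$ for the average over $i\in U_k$, and split (2.1) as
$$F(X)=\sum_{k=0}^{n-1}\operatorname{av}_k\ell_k(i)+\sum_{k=0}^{n-1}\{\ell_k(\sigma_{k+1})-\operatorname{av}_k\ell_k(i)\}.\tag{3.1}$$
The first sum has slowly varying terms and can be estimated from a few levels. The second has mean zero but may have variance of order $n$. We cancel most of it by pooling.

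For $0<\varepsilon<1$, set
$$w=\lceil n^{1/3}\rceil,\qquad W=w^2,\qquad T=2^{\lceil\log_2(2qn/\varepsilon)\rceil},\qquad\Lambda=\log(nT).$$

For the second sum, make $w$ queries at each level $a=0,W,2W,\dots$ below $n$. Let $N_a(i)$ be the number of these answers that agree with $X$ at $i$. The batch serves all $W$ levels from $a$ onward. With $a(k)=W\lfloor k/W\rfloor$, define
$$g_a(i)=\log\frac{w+1}{N_a(i)+1},\qquad G=\sum_{k=0}^{n-1}\{g_{a(k)}(\sigma_{k+1})-\operatorname{av}_kg_{a(k)}(i)\}.\tag{3.2}$$

For the first sum, treat each $M\in\{1,2,4,\dots,T\}$ separately. Divide the nonnegative integers into consecutive *strata* of length $L=wM$. In each stratum that meets $\{0,\dots,n-1\}$, choose a level $K$ uniformly and independently. If $K<n$, obtain answers $Y^1,\dots,Y^M$ at level $K$ and put
$$Z_{K,t}=\operatorname{av}_K\prod_{l=1}^tI(Y^l_i\ne X_i),\qquad t\le M,$$
where $I$ is the indicator function. If $K\ge n$, make no query and put $Z_{K,t}=0$. Define
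$$H=\sum_M\ \sum_{M/2<t\le M}\frac{H_t}{t},\qquad H_t=L\sum_{\text{strata}}Z_{K,t}.\tag{3.3}$$
Large batches are needed only for small probabilities $p_k(i)$. These are rare, so large batches are drawn at few levels.

The estimator $\hat F$ is the average of $R$ copies of $G+H$. The copies share the point $X$ and use independent orders, levels and answers.

THEOREM. *There is a constant $C_0$, depending only on $q$, such that the following holds with $R=\lceil C_0w^2\Lambda^2/\varepsilon^2\rceil$. For every distribution $\mu$ on $\mathcal A^n$ and $X\sim\mu$,*
$$E|\hat F-F(X)|\le\varepsilon,$$
*and the expected number of queries is*
$$O\{n^{4/3}\varepsilon^{-2}\log^3(2n/\varepsilon)\}.\tag{3.4}$$

COROLLARY. *Let $\mu$ be any distribution on $\mathcal A^n$.*

(i) *If $\mu=f/Z$ and $f$ can be evaluated, then $Z$ can be estimated within a factor $e^{\pm\varepsilon}$, with probability at least $1-\gamma$, from $O\{n^{4/3}\varepsilon^{-2}\log^3(2n/\varepsilon)\log(2/\gamma)\}$ expected queries.*

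(ii) *If the probabilities of a distribution $\nu$ can be evaluated, then the total variation distance between $\mu$ and $\nu$ can be estimated with mean absolute error $\varepsilon$ from $O\{n^{4/3}\varepsilon^{-4}\log^3(2n/\varepsilon)\}$ expected queries.*

REMARK. Once $X$ is drawn, no query depends on any answer, so all the queries can be made in parallel. Every queried subcube contains $X$ and therefore has positive probability. The additional work is $O(n)$ arithmetic operations per query.

REMARK. Several ingredients are known. Averaging the chain rule over orders underlies the area theorem of coding theory [Méasson, Montanari and Urbanke (2008)] and order-agnostic density models [Uria, Murray and Larochelle (2014)]. Canonne et al. (2021) use all the free coordinates of an answer to test uniformity. The allocation in (3.3) is a multilevel scheme in the sense of Giles (2008) and Rhee and Glynn (2015).

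Parts 1 and 2 of the Lemma in the Appendix are versions of the pinning lemma of Montanari (2008) and Raghavendra and Tan (2012), sharpened for small probabilities. Anari, Gao and Rubinstein (2024) used that lemma for the reverse reduction, from parallel sampling to counting. Part 3 is an overlap concentration bound, of a kind obtained by other methods in Barbier (2021).

Call a query a *prefix query* if its set is $\{1,\dots,k\}$ for some $k\ge0$.

PROPOSITION. *There are constants $c_0>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $0<\varepsilon<1$. Suppose that a procedure, given $X\sim\mu$, estimates $F(X)$ within $\varepsilon$ with probability at least $3/4$ for every $\mu$ on $\{-1,1\}^n$. Then for some $\mu$ its expected number of queries is at least $c_0n/\varepsilon^2$. If it makes only prefix queries, the bound is $c_0n^2/\varepsilon^2$.*

The prefix bound is due to Adar, Fischer and Levi (2025). We include a proof for the present formulation, since one argument gives both bounds. Together with the Theorem, it shows that general subcubes are polynomially more powerful than prefixes for this problem.

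**4. An example.** The effect of pooling can be computed directly in a simple case. Let $n$ be even, and let the coordinates form $n/2$ pairs, each consisting of two copies of an independent fair bit. Then $\ell_k(i)=\log2$ if the partner of $i$ is still free, and $\ell_k(i)=0$ otherwise. The partner of a free coordinate lies in $S_k$ with probability $k/(n-1)$.

If $G$ is omitted, the second sum in (3.1) goes entirely into the error. Its variance is asymptotic to
$$(\log2)^2\,n\int_0^1u(1-u)\,du\approx0.080\,n .$$

If $G$ is included, two sources of error remain. When $p_a(i)=1/2$, which happens at about half the steps, $g_a(i)$ has mean squared error asymptotic to $1/w$. Also, the partner of $i$ is fixed between levels $a$ and $k$ with probability $(k-a)/(n-1)$. To leading order, the remaining variance is
$$\frac n{2w}+\frac W2(\log2)^2\approx0.74\,n^{2/3}.$$

At $n=10^6$ the two expressions are about $80{,}000$ and $7{,}400$. The second shows the usual compromise in choosing a bandwidth. At a fixed total cost, a longer window permits a larger batch, but makes that batch less relevant to the levels it serves.

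**5. Closing remarks.** The quadratic cost of the chain rule is not inherent in sampling with fixed coordinates. One copy of $G+H$ has cost and variance of order $n^{2/3}$, up to logarithms, against $n$ for one pass of the chain rule. The dependence on $\varepsilon$ in (3.4) is optimal up to logarithms.

We have not determined the best exponent of $n$. The Theorem and the Proposition place it between $1$ and $4/3$. Our estimator never uses the answers to choose its levels, and doing so may lower the exponent.

The guarantee concerns a point drawn from $\mu$, which is what counting requires. The distance between two unknown distributions involves the probability under one of a point drawn from the other, and the Theorem does not cover that case. We have made no attempt to optimize the constants or the dependence on $q$.

## APPENDIX

**Proofs of the Theorem, the Corollary and the Proposition.** Below, $C$ denotes constants depending only on $q$. Let $\mathcal F_k$ be generated by $\sigma_1,\dots,\sigma_k$ and $X_{S_k}$. Given $\mathcal F_k$, the point $X$ has law $\mu(\cdot\mid X_{S_k})$. Sums over $k$ run from $0$ to $n-1$ unless stated otherwise.

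For an integer $t\ge1$, suppressed in the notation, and $p\in[0,1]$, put
$$\omega(p)=\frac1{1+tp},\qquad\psi(p)=(1-p)^t,\qquad\tilde\psi(p)=tp(1-p)^{t-1}.$$
We have $(1-p)^{t-j}\le e^{2-tp}$ for $j\le\min(2,t)$, while $\omega'=-t\omega^2$ and $(\omega^2)'=-2t\omega^3$. Comparing values and derivatives gives
$$
\begin{gathered}
\psi\le\omega,\qquad \tilde\psi\le C\omega,\\
|\psi(p)-\psi(p')|\le C|\omega(p)^2-\omega(p')^2|,\\
|\tilde\psi(p)-\tilde\psi(p')|\le C|\omega(p)-\omega(p')|.
\end{gathered}\tag{A.1}
$$
Since $p\,\omega(p)\le1/t$, for $i\in U_k$ we have
$$E\{\omega(p_k(i))\mid\mathcal F_k\}=\sum_cp_k(i,c)\,\omega(p_k(i,c))\le q/t.\tag{A.2}$$
We also use an elementary fact about sampling without replacement.

(S) The mean of a uniformly chosen subset of size $s$ of a finite population has variance at most $1/s$ times the population mean square.

Let $\eta=1/(nT)$. For $i,j\in U_k$, possibly equal, define
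$$\kappa_k(i,c;j,c')=\operatorname{pr}(X_i=c,X_j=c'\mid\mathcal F_k)-p_k(i,c)p_k(j,c'),$$
$$\rho_k^2=\frac1{(n-k)^2}\sum_{i,j\in U_k}\sum_{c,c'}\frac{\kappa_k(i,c;j,c')^2}{\{p_k(i,c)+\eta\}\{p_k(j,c')+\eta\}}.$$
For any $\mathcal F_k$-measurable array $u(i,c)$, the Cauchy–Schwarz inequality over $(i,c,j,c')$ yields
$$\operatorname{var}\{\operatorname{av}_ku(i,X_i)\mid\mathcal F_k\}\le\rho_k\operatorname{av}_k\sum_c\{p_k(i,c)+\eta\}u(i,c)^2.\tag{A.3}$$

LEMMA. *The following statements hold for every $\mu$.*

1. *For each $t\ge1$ there are numbers $0\le v_0\le\dots\le v_{n-1}\le q$ such that, for $a\le k<n$,*
$$E\operatorname{av}_k\{\omega(p_k(i))-\omega(p_a(i))\}^2\le(v_k-v_a)/t.$$

2. $\sum_kE\rho_k^2\le C\Lambda$.

3. *For $t\le T$ and $\phi\in\{\omega,\tilde\psi\}$,*
$$\sum_kE\operatorname{var}\{\operatorname{av}_k\phi(p_k(i))\mid\mathcal F_k\}\le Cw\Lambda/t.$$

4. *For $t\le T$, with $Z_{k,t}$ formed from $t$ answers at level $k$,*
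$$\sum_kE\operatorname{var}(Z_{k,t}\mid X,\sigma)\le Cw\Lambda/t.$$

PROOF. 1. Given $X$ and $\sigma_1,\dots,\sigma_k$, the last coordinate $\sigma_n$ is uniform on $U_k$. Let $\mathcal G_k$ be generated by the whole order $\sigma$ and $X_{S_k}$. Then
$$\pi_k(c)=p_k(\sigma_n,c)=\operatorname{pr}(X_{\sigma_n}=c\mid\mathcal G_k),\qquad0\le k<n,$$
is a martingale, and the expectation to be bounded equals
$$\sum_cE\big[\pi_k(c)\{\omega(\pi_k(c))-\omega(\pi_a(c))\}^2\big].$$
Direct calculation gives
$$\omega(p')-\omega(p)-\omega'(p)(p'-p)=(1+tp')\{\omega(p')-\omega(p)\}^2.$$
Take $p=\pi_a(c)$ and $p'=\pi_k(c)$. The linear term has mean zero, and $1+tp'\ge tp'$. The claim follows with $v_k=\sum_cE\,\omega(\pi_k(c))$.

2. For $i=j$, the inner sum in $\rho_k^2$ is at most the chi-square divergence between the law of $(X_i,X_i)$ and the product of its marginals. This is at most $q$. The diagonal terms therefore contribute at most $\sum_kq/(n-k)\le C\Lambda$.

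For $k\le n-2$, the pair $(\sigma_n,\sigma_{k+1})$ is a uniform pair of distinct elements of $U_k$. Writing $\Delta_k(c)=\pi_{k+1}(c)-\pi_k(c)$, we have
$$E\{\Delta_k(c)^2\mid\mathcal G_k\}=\sum_{c'}\frac{\kappa_k(\sigma_n,c;\sigma_{k+1},c')^2}{p_k(\sigma_{k+1},c')},$$
where $0/0=0$. Hence the off-diagonal terms contribute at most
$$\sum_c\sum_{k\le n-2}E\frac{\Delta_k(c)^2}{\pi_k(c)+\eta}.$$

Fix $c$ and $\lambda>0$. Let $\tau$ be the first $k$ with $\pi_k(c)\le\lambda$, and let $\tau=\infty$ if there is none. Orthogonality of martingale increments and $\pi_{n-1}^2\le\pi_{n-1}$ give
$$\sum_{k\le n-2}E[\Delta_k(c)^2I\{\pi_k(c)\le\lambda\}]\le E\{\pi_{n-1}(c)^2I(\tau<n)\}\le E\{\pi_\tau(c)I(\tau<n)\}\le\lambda.$$
Finally, for $p\in[0,1]$,
$$\frac1{p+\eta}\le\sum_j\frac2{\lambda_j}I(p\le\lambda_j),\qquad\lambda_j=2^j\eta,\quad0\le j\le\lceil\log_2(1/\eta)\rceil.$$
Each pair $(c,j)$ thus contributes at most 2, which proves part 2.

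3. Put $\Phi_k=\operatorname{av}_k\phi(p_k(i))$. By (A.1) and (A.2), the term $k=0$ is at most $C/t$. For $k\ge1$, set $a=\max(k-W,0)$ and
$$B_k=\operatorname{av}_k\phi(p_a(i)),\qquad B_k'=\frac1{k-a}\sum_{i\in S_k\setminus S_a}\phi(p_a(i)).$$
Given $X$ and $\mathcal F_a$, both are means over uniform subsets of $U_a$. Also, $B_k'$ is $\mathcal F_k$-measurable. By (S), (A.1) and (A.2),
$$E\operatorname{var}(B_k\mid\mathcal F_k)\le E(B_k-B_k')^2\le\frac Ct\Big(\frac1{n-k}+\frac1{k-a}\Big).$$
Since $n/W\le w$, these terms sum to at most $C(w+\Lambda)/t$.

Next, let
$$s_k=E\big[\operatorname{av}_k\{\phi(p_k(i))-\phi(p_a(i))\}^2\mid\mathcal F_k\big].$$
By (A.1) and part 1, $\sum_kEs_k\le CW/t$, because each increment of $v$ is counted at most $W$ times.

Applying (A.3) to $\Phi_k-B_k$ gives
$$\operatorname{var}(\Phi_k\mid\mathcal F_k)\le2\operatorname{var}(B_k\mid\mathcal F_k)+C\rho_k(s_k+\eta).$$
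Applying it to $\Phi_k$ itself, with (A.2), gives the bound $C\rho_k(1/t+\eta)$. Using the first bound when $s_k\le1/t$ and the second otherwise,
$$\operatorname{var}(\Phi_k\mid\mathcal F_k)\le2\operatorname{var}(B_k\mid\mathcal F_k)+C\rho_k\{\min(s_k,1/t)+\eta\}.$$
Now $\min(s_k,1/t)^2\le s_k/t$. By the Cauchy–Schwarz inequality and part 2,
$$\sum_{k\ge1}E[\rho_k\{\min(s_k,1/t)+\eta\}]\le C\Lambda^{1/2}\Big(\frac W{t^2}+n\eta^2\Big)^{1/2}\le\frac{Cw\Lambda}t.$$
This proves part 3.

4. Fix $i,j\in U_k$ and symbols $c,c'$. Abbreviate
$$p=p_k(i,c),\quad p'=p_k(j,c'),\quad\kappa=\kappa_k(i,c;j,c'),\quad y=(1-p)(1-p'),\quad u=\max(p,p').$$
An answer differs from $c$ at $i$ and from $c'$ at $j$ with probability $y+\kappa$. When $(X_i,X_j)=(c,c')$, the two products indexed by $i$ and $j$ in $Z_{k,t}$ therefore have covariance $(y+\kappa)^t-y^t$. Both $y$ and $y+\kappa$ lie in $[0,1-u]$, so Taylor's theorem bounds this covariance by
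$$t\kappa y^{t-1}+\binom t2\kappa^2(1-u)^{t-2}.$$
The last term is absent if $t=1$.

Given $\mathcal F_k$, the event $(X_i,X_j)=(c,c')$ has probability $pp'+\kappa\le u$. The product of this probability and the covariance is at most
$$\frac{\kappa\,\tilde\psi(p)\tilde\psi(p')}t+C\kappa^2t(1+tu)e^{-tu}\le\frac{\kappa\,\tilde\psi(p)\tilde\psi(p')}t+\frac{C\kappa^2}{t(p+\eta)(p'+\eta)}.$$
The second inequality uses $(p+\eta)(p'+\eta)\le(1+tu)^2/t^2$. Summing over $c,c'$ and averaging over $i,j$ gives
$$E\{\operatorname{var}(Z_{k,t}\mid X,\sigma)\mid\mathcal F_k\}\le\frac1t\operatorname{var}\{\operatorname{av}_k\tilde\psi(p_k(i))\mid\mathcal F_k\}+\frac{C\rho_k^2}t.$$
Parts 2 and 3 now give part 4. $\square$

PROOF OF THE THEOREM. Steps 1–3 concern a single copy of $G+H$.

*Step* 1 [To decompose the error]. Let $A_{k,t}=\operatorname{av}_k\{1-p_k(i)\}^t$. Then $E(H_t\mid X,\sigma)=\sum_kA_{k,t}$. By (3.1)–(3.3),
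$$G+H-F(X)=e_G+e_H-b,$$
where, with $d_k(i)=g_{a(k)}(i)-\ell_k(i)$,
$$e_G=\sum_k\{d_k(\sigma_{k+1})-\operatorname{av}_kd_k(i)\},\qquad e_H=H-E(H\mid X,\sigma),\qquad b=\sum_k\sum_{t>T}\frac{A_{k,t}}t.$$
The term $b$ is nonnegative. By (A.1) and (A.2),
$$Eb\le n\sum_{t>T}q/t^2\le nq/T\le\varepsilon/2.$$

*Step* 2 [To show $E(e_G\mid X)=0$ and $Ee_G^2\le Cw^2$]. Condition on $X$, on $\sigma_1,\dots,\sigma_k$ and on the batches of (3.2) at levels up to $k$. Then $d_k$ is determined and $\sigma_{k+1}$ is uniform on $U_k$. So $e_G$ is a sum of martingale differences given $X$, and
$$Ee_G^2\le\sum_kE\operatorname{av}_kd_k(i)^2.$$
Split $d_k=(g_a-\ell_a)+(\ell_a-\ell_k)$ with $a=a(k)$.

For the first part, let $N$ be binomial with parameters $w$ and $p$, and put $V=(N+1)/\{(w+1)p\}$. Then $E(1/V)=1-(1-p)^{w+1}\le1$ and $EV\le1+1/\{(w+1)p\}$. Since $\log^2V\le V+1/V-2$, we get $E\log^2V\le1/\{(w+1)p\}$. With (2.2), this gives
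$$\sum_kE\operatorname{av}_k\{g_a(i)-\ell_a(i)\}^2\le nq/w\le qw^2.$$

For the second part, (A.1) and part 1 of the Lemma give, for every $t\ge1$,
$$\sum_kE\operatorname{av}_k\{\psi(p_k(i))-\psi(p_a(i))\}^2\le CW/t.$$
Apply Minkowski's inequality to the series for $\ell_k-\ell_a$. It yields
$$\Big[\sum_kE\operatorname{av}_k\{\ell_k(i)-\ell_a(i)\}^2\Big]^{1/2}\le\sum_{t\ge1}\frac1t\Big(\frac{CW}t\Big)^{1/2}\le Cw.$$

*Step* 3 [To show $Ee_H^2\le Cw^2\Lambda^2$]. Fix $M$ and $t\in(M/2,M]$, so that $L\le2wt$. Write $A_k=A_{k,t}$, and put $A_k=0$ for $k\ge n$. The strata are sampled independently, so
$$\operatorname{var}(H_t\mid X,\sigma)=\sum_{k<k'}(A_k-A_{k'})^2+L\sum_k\operatorname{var}(Z_{k,t}\mid X,\sigma),\tag{A.4}$$
where the first sum is over pairs in a common stratum. By part 4 of the Lemma, the last term has mean at most $Cw^2\Lambda$.

Put $\Omega_k=\operatorname{av}_k\omega(p_k(i))$ and $\xi_k=\Omega_k-E(\Omega_k\mid\mathcal F_k)$. By (A.1), (A.2) and part 3 of the Lemma,
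$$A_k\le\Omega_k\le q/t+|\xi_k|,\qquad\sum_kE\xi_k^2\le Cw\Lambda/t.\tag{A.5}$$

Consider a pair $k<k'<n$. Let
$$A'=\operatorname{av}_{k'}\psi(p_k(i)),\qquad\Omega'=\operatorname{av}_{k'}\omega(p_k(i)).$$
Given $X$ and $\mathcal F_k$, the set $U_{k'}$ is a uniform subset of $U_k$. By (S),
$$E(A'-A_k)^2+E(\Omega'-\Omega_k)^2\le\frac C{t(n-k')}.$$
Next, set
$$D=\operatorname{av}_{k'}\{\omega(p_{k'}(i))-\omega(p_k(i))\}^2,\qquad Q=\Omega_{k'}+\Omega'.$$
By (A.1), the Cauchy–Schwarz inequality and $\omega\le1$, we have $(A_{k'}-A')^2\le CQD$ and $D\le Q$. Also,
$$Q\le2q/t+\zeta,\qquad\zeta=|\xi_k|+|\xi_{k'}|+|\Omega'-\Omega_k|.$$
If $\zeta\le2q/t$, then $QD\le4qD/t$. Otherwise $QD\le Q^2\le4\zeta^2$. Part 1 of the Lemma bounds $ED$, and we conclude that
$$E(A_k-A_{k'})^2\le C\Big\{\frac{v_{k'}-v_k}{t^2}+E\xi_k^2+E\xi_{k'}^2+\frac1{t(n-k')}\Big\}.$$

For a pair $k<n\le k'$, (A.5) gives the bound $2q^2/t^2+2E\xi_k^2$. Such pairs occur in at most one stratum.

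Each level belongs to at most $L$ pairs. Each stratum contains at most $L^2$ pairs, and the increments of $v$ over the strata sum to at most $q$. The first sum in (A.4) therefore has mean at most
$$C\Big(\frac{L^2}{t^2}+\frac{Lw\Lambda}t+\frac{L\Lambda}t\Big)\le Cw^2\Lambda.$$

Thus $E\operatorname{var}(H_t\mid X,\sigma)\le Cw^2\Lambda$ for every $t\le T$. Since $\sum_{M/2<t\le M}1/t\le1$, Minkowski's inequality gives the same bound for the part of $H$ belonging to one value of $M$. There are at most $C\Lambda$ such parts, and they are independent given $(X,\sigma)$. The claim follows.

*Step* 4 [To bound the error and the cost of $\hat F$]. Given $X$, the $R$ copies of $e_G+e_H$ are independent with mean zero. By Steps 1–3,
$$E|\hat F-F(X)|\le(Cw^2\Lambda^2/R)^{1/2}+\varepsilon/2.$$
This is at most $\varepsilon$ when $C_0$ is large enough.

One copy of $G$ uses $w\lceil n/W\rceil\le2w^2$ queries. In $H$, each level below $n$ is chosen with probability $1/L$ for each $M$. Each $M$ therefore costs $Mn/L=n/w\le w^2$ queries on average. The total expected cost is at most $CRw^2\Lambda\le Cw^4\Lambda^3/\varepsilon^2$, which is (3.4). $\square$

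PROOF OF THE COROLLARY. For (i), draw $X$ and apply the Theorem with accuracy $\varepsilon/4$. By Markov's inequality, $\log f(X)+\hat F$ is within $\varepsilon$ of $\log Z$ with probability at least $3/4$. Take the median of $O\{\log(2/\gamma)\}$ independent repetitions, each with its own $X$.

For (ii), the distance equals $E\{1-\nu(X)e^{F(X)}\}_+$. The map $z\mapsto\{1-\nu(X)e^z\}_+$ is 1-Lipschitz and takes values in $[0,1]$. Replace $F(X)$ by an estimate with accuracy $\varepsilon/2$, and average over $\lceil\varepsilon^{-2}\rceil$ independent points. The replacement and the averaging each contribute at most $\varepsilon/2$ to the mean absolute error. $\square$

PROOF OF THE PROPOSITION. Let $\delta=K_0\varepsilon/\sqrt n$, where $K_0$ is a large constant. Take $n_0$ so large that $\delta^2\le1/200$. Choose $\mu$ at random as
$$\mu(x)=\prod_{i=1}^n\frac{1+\delta\beta_ix_i}2.$$
For the first bound, the $\beta_i$ are independent fair signs. For the prefix bound, $\beta_i=\beta(x_1,\dots,x_{i-1})$, with an independent fair sign attached to every string.

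In both cases,
$$F(X)=\text{constant}-\theta\sum_i\beta_iX_i,\qquad\theta=\frac12\log\frac{1+\delta}{1-\delta}\ge\delta,$$
where $\beta_1,\dots,\beta_n$ now denote the signs that appear in $\mu(X)$.

Reveal $X$, and then reveal the free coordinates of each answer one at a time. Each revealed coordinate contributes a likelihood factor involving a single sign. The signs therefore remain independent a posteriori.

Let $m_i$ be the posterior mean of $\beta_i$. It is a martingale, and $|m_i|=\delta$ just after $X$ is revealed. An observation $y$ of $\beta_i$ changes $m_i$ to $(m_i+\delta y)/(1+\delta m_iy)$, which is a step of size at most $2\delta$. Let $J$ be the total number of observations of $\beta_1,\dots,\beta_n$ in the answers. Then, at termination,
$$E\sum_im_i^2\le\delta^2(n+4EJ).$$

Suppose that $EJ\le n/(200\delta^2)$. The right side is then at most $n/40$. With probability at least $19/20$, the posterior variance $\sum_i(1-m_i^2)$ of $\sum_i\beta_iX_i$ is at least $n/2$. On that event, the Berry–Esseen theorem shows that any interval of length $2\varepsilon/\theta\le2\sqrt n/K_0$ has posterior probability at most $2/K_0+O(n^{-1/2})$ of containing this sum. For large $K_0$ and $n_0$ that probability is at most $1/2$. The procedure then succeeds with probability at most $1/2+1/20<3/4$, a contradiction. Hence
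$$EJ>\frac{n^2}{200K_0^2\varepsilon^2}.$$

In the first case, a query adds at most $n$ to $J$. In the second, a prefix query observes the signs $\beta_i$ only for as long as its answer follows $X$. Each free coordinate continues to follow $X$ with probability at most $3/4$, so the query adds at most 4 to $J$ on average. Both bounds follow. $\square$
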